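\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cala}{\mathcal A}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\calk}{\mathcal K}
\newcommand{\calm}{\mathcal M}
\newcommand{\caln}{\mathcal N}
\newcommand{\calx}{\mathcal X}
\newcommand{\calz}{\mathcal Z}
\newcommand{\act}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\ld}[1]{{}^{\vee\!}#1}
\newcommand{\Lex}{\mathcal{L}ex}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
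\newcommand{\coev}{\mathrm{coev}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Mod}{\text{-mod}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\bf\Large The module Eilenberg-Watts equivalences\\[4pt] from the Yoneda lemma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2em

\noindent{\sc Abstract}\\[3pt]
Fuchs, Schaumann and Schweigert have identified the left exact balanced functors
on a finite bimodule category with the left exact functors on its twisted center,
and have thereby expressed coends over the center as coends over the bimodule
category. We give a short proof of their theorem. For functors to vector spaces
it is an instance of the Yoneda lemma, and the general case follows by taking
modules over an algebra in each of the categories involved. The two coends agree
because both are one and the same representing object.

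\section{Introduction}

Every left exact linear functor from a finite category to vector spaces is
representable. The Eilenberg-Watts theorem, in the categorical form given in
\cite{Sh,FSS2}, is the version of this fact with coefficients: for finite
categories $\calc$ and $\calx$, the functor
\begin{equation}\label{eq:Phi}
  \Phi_\calc:\quad \cc\calc\boxtimes\calx \longrightarrow \Lex(\calc,\calx)\,,
  \qquad \cc c\boxtimes x \longmapsto \Hom_\calc(c,-)\otimes x
\end{equation}
is an equivalence, with quasi-inverse
$F\mapsto\int^{c\in\calc}\cc c\boxtimes F(c)$.

The main result of Fuchs, Schaumann and Schweigert in \cite[Thm.\,6.4]{FSS3}
lifts this equivalence to a bimodule category $\calm$ over a finite tensor
category. It identifies the left exact $\kappa$-balanced functors
$\calm\to\calx$ with the objects of $\cc{\calz^\kappa(\calm)}\boxtimes\calx$, and
with the left exact functors from the twisted center $\calz^\kappa(\calm)$ to
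$\calx$. It also converts coends over $\calz^\kappa(\calm)$ into coends over
$\calm$. The proof in \cite{FSS3} describes centers and balanced functors as
comodules, transports a comonad along \eqref{eq:Phi}, and compares the resulting
comonads and functors by computing with coends.

The closest earlier argument is due to Etingof, Nikshych and Ostrik
\cite[Prop.\,3.5]{ENO}, and in the twisted non-semisimple setting to
\cite[Thm.\,3.3]{FSS1}. One passes from a balanced functor to its adjoint,
factors that adjoint through the center, and passes to adjoints once more. This
gives the universal property of the center. To reach the coend formulas from
there, one needs in addition the Eilenberg-Watts theorem and a change of
variables in coends \cite[Lemma\,3.8]{FSS2}, and one has to follow the balancing
through these steps. For the Drinfeld center, a formula of this type was
obtained with Hopf monads in \cite{BV}.

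\medskip

The point of this note is that the whole theorem, including the coend formulas,
is contained in the case $\calx=\vect$. In that case a left exact functor $F$ is
$\Hom_\calm(z_F,-)$ for an object $z_F$, and a balancing of $F$ is a balancing of
$z_F$ (Lemma \ref{lem:yoneda}). If $\calx$ is the category of modules over an
algebra $B$, then the only additional datum is an action of $B$ on $F$, and hence
on $\cc{z_F}$ (Lemma \ref{lem:coeff}). The functor on the center that corresponds
to $F$ is $\Hom_{\calz^\kappa(\calm)}(z_F,-)$, and both coends are $\cc{z_F}$.
Thus we need no comonad, no adjoint of $F$, and no interchange of (co)ends or
change of variables in them. We do not assume the Eilenberg-Watts theorem either.
The full statement and its proof are found in Theorem \ref{thm:main}.

What we contribute is this reduction; the individual ingredients are known.
The computation in Lemma \ref{lem:yoneda} is the one of \cite{ENO,FSS1}, carried
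out for a single object; for a related module version of the Yoneda lemma see
\cite[Lemma\,4.11]{Sc}. The coinduction functor, which enters already in the
statement of the theorem, goes back to Day and Street \cite{DS}; see \cite{BV,Sh}
and, for bimodule categories, \cite{Ko,FSS4}. We construct it directly in
Proposition \ref{prop:R}, so that none of these results has to be invoked.

\medskip

We work over a field $\Bbbk$. Categories and functors are linear, $\vect$ is the
category of finite-dimensional vector spaces, and $\cc\calc$ is the opposite of
$\calc$. A category is finite if it is equivalent to the category $A\Mod$ of
finite-dimensional modules over a finite-dimensional algebra $A$. The following
standard facts are all that we quote.
\begin{itemize}
\item[(F1)] An abelian category with finite-dimensional morphism spaces and
objects of finite length is finite iff it has a projective generator, and iff
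it has an injective cogenerator \cite[Sect.\,1.8]{EGNO}.
\item[(F2)] For finite $\calc$, the Yoneda functor
$Y_\calc\colon\cc\calc\to\Lex(\calc,\vect)$, $\cc c\mapsto\Hom_\calc(c,-)$, is an
equivalence \cite[Cor.\,1.10]{DSS}.
\item[(F3)] The Deligne product $A\Mod\boxtimes B\Mod$, which is universal for
bifunctors that are right exact in each variable, is $(A\otimes B)\Mod$, with
$\boxtimes$ given by $\otimes_\Bbbk$ \cite[Sect.\,5]{De}. By passing to
opposites, it is universal for left exact bifunctors as well.
\end{itemize}
Throughout, $\cala$ is a finite tensor category and $(\calm,\act,\ract)$ a finite
$\cala$-bimodule category, with actions exact in each variable. Constraint
isomorphisms are suppressed. Dualities are as in \cite{FSS3}: the evaluations are
$\ev_a\colon a^\vee\otimes a\to\one$ and $a\otimes\ld a\to\one$, and $a^{[n]}$ is
the $n$-fold right dual of $a$ (an iterated left dual if $n<0$).

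\section{Balanced functors and their representing objects}

We start with the two notions that are to be compared.

\begin{Definition}
Let $\kappa\in2\mathbb Z$ and let $\calx$ be a finite category.
\\[2pt]
(i) A \emph{$\kappa$-balanced functor} is a functor $F\colon\calm\to\calx$ with
natural isomorphisms $\beta_{a,m}\colon F(a\act m)\to F(m\ract a^{[\kappa]})$ such
that $\beta_{\one,m}=\id$ and
\begin{equation}\label{eq:beta}
  \beta_{a\otimes b,\,m}=\beta_{b,\,m\ract a^{[\kappa]}}\circ\beta_{a,\,b\act m}\,.
\end{equation}
The left exact ones, with the natural transformations that commute with $\beta$,
form the category $\Lex^\kappa(\calm,\calx)$.
\\[2pt]
(ii) An object of the \emph{twisted center} $\calz^\kappa(\calm)$ is an object
$z\in\calm$ with a \emph{balancing}, that is, with natural isomorphisms
$\sigma_a\colon a\act z\to z\ract a^{[\kappa-2]}$ such that $\sigma_\one=\id$ and
\begin{equation}\label{eq:sigma}
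  \sigma_{a\otimes b}=(\sigma_a\ract b^{[\kappa-2]})\circ(a\act\sigma_b)\,.
\end{equation}
Morphisms are the morphisms of $\calm$ that commute with $\sigma$. The forgetful
functor $U\colon\calz^\kappa(\calm)\to\calm$ is often omitted from the notation.
\end{Definition}

Replacing the right action $m\ract a$ by $m\ract a^{[\kappa-2]}$ gives another
finite bimodule category. It turns both notions, as well as the end
\eqref{eq:end} below, into their versions for $\kappa=2$. \emph{In all proofs we
therefore take $\kappa=2$}, and we write $\calz$ for $\calz^\kappa(\calm)$.

The evaluations of $\cala$ give natural isomorphisms
\begin{equation}\label{eq:mate}
  \Hom_\calm(z,\,\ld a\act m\ract b^\vee)\,\cong\,\Hom_\calm(a\act z\ract b,\,m)\,.
\end{equation}
We call morphisms that correspond to each other in this way \emph{mates}. Moving
a tensor product across is the same as moving its factors one at a time.

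\begin{Lemma}\label{lem:yoneda}
The Yoneda functor $Y_\calm$ lifts to an equivalence
\[
  \widehat Y:\quad \cc\calz\longrightarrow\Lex^\kappa(\calm,\vect)\,,\qquad
  \cc z\longmapsto\Hom_\calm(Uz,-)\,.
\]
\end{Lemma}

\begin{proof}
By (F2) it suffices to match the balancings of $F=\Hom_\calm(z,-)$ with those of
$z$, compatibly with morphisms. By \eqref{eq:mate}, a natural isomorphism
$\beta_{\ld a,m}\colon F(\ld a\act m)\to F(m\ract a^\vee)$ is a natural
isomorphism
\[
  \Hom_\calm(a\act z,m)\longrightarrow\Hom_\calm(z\ract a,m)\,.
\]
By the Yoneda lemma, it is precomposition with $\sigma_a^{-1}$ for a unique
natural isomorphism $\sigma_a\colon a\act z\to z\ract a$. The composite
$\beta_{\ld a,\,m\ract b^\vee}\circ\beta_{\ld b,\,\ld a\act m}$ then becomes
\[
  \Hom_\calm(a\act b\act z,m)\longrightarrow\Hom_\calm(a\act z\ract b,m)
  \longrightarrow\Hom_\calm(z\ract a\ract b,m)\,,
\]
where the arrows are precomposition with $a\act\sigma_b^{-1}$ and with
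$\sigma_a^{-1}\ract b$. Since $\ld{(a\otimes b)}=\ld b\otimes\ld a$, this shows
that \eqref{eq:beta} is equivalent to \eqref{eq:sigma}. Likewise
$\beta_{\one,-}=\id$ iff $\sigma_\one=\id$. Finally, precomposition with
$f\colon z'\to z$ becomes precomposition with $a\act f$ and with $f\ract a$, so it
commutes with $\beta$ iff $f$ commutes with $\sigma$.
\end{proof}

\section{The coinduction functor}

Next we provide the functor through which the equivalence of the theorem is
expressed.

\begin{Proposition}\label{prop:R}
The category $\calz$ is finite, and $U$ has a right adjoint
$R\equiv Z_{[\kappa]}\colon\calm\to\calz$ with underlying objects
\begin{equation}\label{eq:end}
  Z_{[\kappa]}(m)=\int_{a\in\cala}a\act m\ract a^{[\kappa-1]}\,.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{The end.} Fix $m\in\calm$. By duality, with $b=a^\vee$, a dinatural family
$y\to a\act m\ract a^\vee$ is the same as a natural family
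$\varphi_b\colon b\act y\to m\ract b$. Such a family is determined by its
component at a projective generator of $\cala$, because $-\act y$ preserves
epimorphisms. So these families form a finite-dimensional space, which is a left
exact functor of $\cc y\in\cc\calm$ because $b\act-$ is exact. By (F2) this
functor is represented by an object $R(m)$, which is thus the end
\eqref{eq:end}. Let $\pi_b\colon b\act R(m)\to m\ract b$ be the universal family.
The functor $-\ract a$ has the left adjoint $-\ract\ld a$, which commutes with the
left action. Hence for all $a$ and $y$ the map
\begin{equation}\label{eq:univ}
  f\,\longmapsto\,\big((\pi_b\ract a)\circ(b\act f)\big)_{b\in\cala}
\end{equation}
is a bijection from $\Hom_\calm(y,R(m)\ract a)$ to the natural families
$b\act y\to m\ract b\ract a$.

\emph{The balancing.} Define $\sigma_a\colon a\act R(m)\to R(m)\ract a$ by
\begin{equation}\label{eq:defsigma}
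  (\pi_b\ract a)\circ(b\act\sigma_a)=\pi_{b\otimes a}\qquad\text{for all }b\,.
\end{equation}
By the injectivity of \eqref{eq:univ}, $\sigma$ is natural and $\sigma_\one=\id$.
It satisfies \eqref{eq:sigma}, since both $\sigma_{a\otimes a'}$ and
$(\sigma_a\ract a')\circ(a\act\sigma_{a'})$ are sent to
$(\pi_{b\otimes a\otimes a'})_b$. As usual, invertibility follows from rigidity:
the inverse of $\sigma_a$ is
\[
  (a\act R(m)\ract\ev_a)\circ(a\act\sigma_{a^\vee}\ract a)
  \circ(\coev_a\act R(m)\ract a)\,.
\]
Indeed, by \eqref{eq:sigma} its two composites with $\sigma_a$ contain
$\sigma_{a\otimes a^\vee}$ and $\sigma_{a^\vee\otimes a}$, respectively, and
naturality with respect to $\coev_a$ and $\ev_a$ reduces them to a snake identity.

\emph{The adjunction.} Let $(z,\sigma^z)\in\calz$, and let $f\colon z\to R(m)$ be
a morphism in $\calm$, with associated family $\varphi_b=\pi_b\circ(b\act f)$.
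Applying \eqref{eq:univ} to $\sigma_a\circ(a\act f)$ and to
$(f\ract a)\circ\sigma^z_a$, we see that $f$ is a morphism in $\calz$ iff
\[
  \varphi_{b\otimes a}=(\varphi_b\ract a)\circ(b\act\sigma^z_a)
  \qquad\text{for all }a,b\,.
\]
For $b=\one$ this forces $\varphi_a=(\varphi_\one\ract a)\circ\sigma^z_a$.
Conversely, by \eqref{eq:sigma} this formula gives a solution for any choice of
$\varphi_\one\colon z\to m$. So $f\mapsto\pi_\one\circ f$ is a natural bijection
\begin{equation}\label{eq:adj}
  \Hom_\calz(z,R(m))\,\cong\,\Hom_\calm(Uz,m)\,.
\end{equation}

\emph{Finiteness.} The actions are exact, so kernels and cokernels of morphisms
of $\calz$ inherit balancings. Hence $\calz$ is abelian, and $U$ is exact and
faithful. In particular, morphism spaces and lengths in $\calz$ are finite. If
$Q$ is an injective cogenerator of $\calm$, then
$\Hom_\calz(-,R(Q))\cong\Hom_\calm(U-,Q)$ is exact and faithful. So $R(Q)$ is an
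injective cogenerator, and (F1) applies.
\end{proof}

By Lemma \ref{lem:yoneda}, the right hand side of \eqref{eq:adj} is a balanced
functor of $m$, naturally in $z\in\calz$. The Yoneda lemma in the variable $z$
therefore gives $R$ a unique $\kappa$-balancing for which \eqref{eq:adj} is an
isomorphism of balanced functors (compare \cite[Sect.\,2.1]{Ko}). Being a right
adjoint, $R$ is left exact. Thus precomposition with $R$ is a functor
$R^*\colon\Lex(\calz,\calx)\to\Lex^\kappa(\calm,\calx)$, and for $\calx=\vect$ we
have
\begin{equation}\label{eq:vect}
  R^*\circ Y_\calz\,\cong\,\widehat Y\qquad\text{and}\qquad
  V\circ\widehat Y\,=\,Y_\calm\circ\cc U\,,
\end{equation}
where $V$ forgets the balancing of a functor.

\section{Eilenberg-Watts calculus with coefficients}

To pass from $\vect$ to an arbitrary finite category we write $\calx=B\Mod$. For
a linear category $\cald$, let ${}_B\cald$ be the category of objects
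$d\in\cald$ with an algebra map $B\to\End(d)$, and of morphisms that commute with
$B$. The operation ${}_B(-)$ applies to functors and natural transformations as
well and respects their composition. In particular it preserves equivalences.

\begin{Lemma}\label{lem:coeff}
Let $\calc$ be a finite category.
\\[2pt]
(i) ${}_B\Lex(\calc,\vect)=\Lex(\calc,\calx)$ and
${}_B\Lex^\kappa(\calm,\vect)=\Lex^\kappa(\calm,\calx)$.
\\[2pt]
(ii) ${}_B\cc\calc$ is the Deligne product $\cc\calc\boxtimes\calx$. In this
description ${}_B\cc U=\cc U\boxtimes\Id$ and ${}_BY_\calc=\Phi_\calc$. In
particular $\Phi_\calc$ is an equivalence.
\\[2pt]
(iii) An isomorphism $\Phi_\calc(w)\cong F$ exhibits
$w\in\cc\calc\boxtimes\calx$ as the coend
$\int^{c\in\calc}\cc c\boxtimes F(c)$.
\end{Lemma}

\begin{proof}
(i) A functor to $B\Mod$ is a functor to $\vect$ on which $B$ acts by natural
transformations, and exactness is tested on the underlying vector spaces. The maps
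$\beta_{a,m}$ are $B$-linear iff these natural transformations commute with
$\beta$.
\\[2pt]
(ii) If $\cc\calc\simeq A\Mod$, then ${}_B\cc\calc\simeq(A\otimes B)\Mod$. By (F3)
this is the Deligne product, with $\cc c\boxtimes x=\cc c\otimes x$ and $B$ acting
on $x$. The functors ${}_B\cc U$ and ${}_BY_\calc$ are exact and send such objects
to $\cc{Uc}\boxtimes x$ and $\Hom_\calc(c,-)\otimes x$, respectively. This
identifies them. The last claim follows from (F2).
\\[2pt]
(iii) Let $H\in\Lex(\calc,\calx)$. By the Yoneda lemma, a morphism
$\Hom_\calc(c,-)\otimes F(c)\to H$ is a morphism $F(c)\to H(c)$, and a dinatural
family of the former is a natural family of the latter. So $F$ is the coend of
the objects $\Phi_\calc(\cc c\boxtimes F(c))$. Now use that $\Phi_\calc$ is an
equivalence.
\end{proof}

We can now prove the theorem of Fuchs, Schaumann and Schweigert.

\begin{thm}\label{thm:main}
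Let $\calm$ be a finite bimodule category over a finite tensor category $\cala$,
let $\calx$ be a finite category, and let $\kappa\in2\mathbb Z$.
\\[3pt]
(i) There is a commuting triangle of equivalences
\[
\begin{tikzcd}[row sep=2.6em,column sep=0.5em]
  \Lex^\kappa(\calm,\calx) \ar[rr,"\Theta"] \ar[dr,"\widehat\Psi"']
  && \Lex(\calz^\kappa(\calm),\calx) \\
  & \cc{\calz^\kappa(\calm)}\boxtimes\calx \ar[ur,"\Phi_\calz"'] &
\end{tikzcd}
\]
in which $\widehat\Psi(F)$ is the coend $\int^{m\in\calm}\cc m\boxtimes F(m)$,
equipped with the balancing induced by that of $F$. The functor
$G\mapsto G\circ Z_{[\kappa]}$ is quasi-inverse to $\Theta$. In particular, for a
finite right $\cala$-module $\calk$ and a finite left $\cala$-module $\caln$, the
category $\calz^0(\calk\boxtimes\caln)$ is a left exact relative Deligne product
of $\calk$ and $\caln$.
\\[3pt]
(ii) For every $F\in\Lex^\kappa(\calm,\calx)$ there is an isomorphism
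\[
  \int^{z\in\calz^\kappa(\calm)}\cc z\boxtimes\Theta(F)(z)
  \,\cong\int^{m\in\calm}\cc m\boxtimes F(m)
\]
in $\cc{\calz^\kappa(\calm)}\boxtimes\calx$, the right hand side being balanced as
in (i).
\\[3pt]
(iii) $\Theta(Z_{[\kappa]})$ is canonically isomorphic to the identity functor of
$\calz^\kappa(\calm)$, and
\[
  \int^{z\in\calz^\kappa(\calm)}\cc z\boxtimes z
  \,\cong\int^{m\in\calm}\cc m\boxtimes Z_{[\kappa]}(m)
  \,=\int^{m\in\calm}\cc m\boxtimes\int_{a\in\cala}a\act m\ract a^{[\kappa-1]}
\]
in $\cc{\calz^\kappa(\calm)}\boxtimes\calz^\kappa(\calm)$.
\end{thm}

\begin{proof}
(i) Apply ${}_B(-)$ to Lemma \ref{lem:yoneda} and to \eqref{eq:vect}. By Lemma
\ref{lem:coeff} we get an equivalence
$\widehat\Phi:={}_B\widehat Y\colon\cc\calz\boxtimes\calx\to\Lex^\kappa(\calm,\calx)$
with
\begin{equation}\label{eq:general}
  R^*\circ\Phi_\calz\,\cong\,\widehat\Phi\qquad\text{and}\qquad
  V\circ\widehat\Phi\,=\,\Phi_\calm\circ(\cc U\boxtimes\Id)\,.
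\end{equation}
Let $\widehat\Psi$ be quasi-inverse to $\widehat\Phi$, and set
$\Theta:=\Phi_\calz\circ\widehat\Psi$. Explicitly, if $z_F\in\calm$ represents the
$\vect$-valued functor underlying $F$, then
\begin{equation}\label{eq:explicit}
  \widehat\Psi(F)=\cc{z_F}\qquad\text{and}\qquad\Theta(F)=\Hom_\calz(z_F,-)\,,
\end{equation}
where the balancing of $z_F$ and the action of $B$ are induced by those of $F$.
The functor $\Theta$ is an equivalence, and the first relation in
\eqref{eq:general} gives $R^*\circ\Theta\cong\Id$. So $R^*$ is its quasi-inverse.
The second relation says that $\Phi_\calm$ sends the object underlying
$\widehat\Psi(F)$ to $F$. By Lemma \ref{lem:coeff}(iii), this object is
$\int^{m}\cc m\boxtimes F(m)$.

The bimodule structure of $\calk\boxtimes\caln$ is
$a\act(k\boxtimes n)\ract b=(k\ract b)\boxtimes(a\act n)$. By (F3), a $0$-balancing
of a left exact functor $F$ on it is a coherent natural family
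$F(k\boxtimes(a\act n))\cong F((k\ract a)\boxtimes n)$. That $R^*$ is an
equivalence for every finite $\calx$ is thus the universal property that defines
the left exact relative Deligne product, with universal functor $Z_{[0]}$.
\\[3pt]
(ii) Since $\Phi_\calz(\widehat\Psi(F))=\Theta(F)$, Lemma \ref{lem:coeff}(iii)
shows that the left hand side is $\widehat\Psi(F)$. By (i), so is the right hand
side.
\\[3pt]
(iii) Take $\calx=\calz$. Then $\Theta(R)=\Theta(R^*(\Id))\cong\Id$. Insert $F=R$
in (ii) and use \eqref{eq:end}.
\end{proof}

\begin{Remark}
Up to canonical isomorphism, $\Theta$ and $\widehat\Psi$ do not depend on the
choice of $B$, since they are quasi-inverse to $R^*$ and $R^*\circ\Phi_\calz$. They
also agree with the functors of \cite{FSS3}, as we now check for $\kappa=2$. In
that paper a balancing of $F$ is recorded as a coaction, with components
\[
  \delta^F_{a,m}:=\beta^{-1}_{\ld a,\,m\ract a}\circ F(m\ract\coev_a):\quad
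  F(m)\longrightarrow F(\ld a\act m\ract a)\,.
\]
For $F=\Hom_\calm(z,-)$, the proof of Lemma \ref{lem:yoneda} shows that
$\delta^F_{a,m}(f)$ is the mate of $(f\ract a)\circ\sigma_a$. This has three
consequences.
\\[2pt]
(i) For $f=\id_z$ we obtain the mate
$\widetilde\sigma_a\colon z\to\ld a\act z\ract a$ of $\sigma_a$. So the balancing
of $\widehat\Psi(F)$ is the coaction of $F$, transported along the
Eilenberg-Watts equivalence.
\\[2pt]
(ii) For $z=R(m)$ and $f=\pi_\one$ we obtain, by \eqref{eq:defsigma}, the mate of
$\pi_a$, which is a structure morphism of the end \eqref{eq:end}. So the balancing
of $Z_{[\kappa]}$ is the one given by the comultiplication of the central comonad.
\\[2pt]
(iii) By \eqref{eq:explicit}, $\Theta(F)(z)$ is the submodule of
$F(z)=\Hom_\calm(z_F,z)$ on which $\delta^F_{a,z}$ and $F(\widetilde\sigma_a)$
coincide for all $a$. This is the equalizer of \cite[Rem.\,6.3]{FSS3}.
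\end{Remark}

\begin{thebibliography}{EGNO}

\bibitem[BV]{BV} A.\ Brugui\`eres and A.\ Virelizier,
{\em Quantum double of Hopf monads and categorical centers},
Trans.\ Amer.\ Math.\ Soc.\ 364 (2012) 1225--1279 {\tt [0812.2443]}

\bibitem[DS]{DS} B.\ Day and R.\ Street,
{\em Centres of monoidal categories of functors},
Contemp.\ Math.\ 431 (2007) 187--202

\bibitem[De]{De} P.\ Deligne, {\em Cat\'egories tannakiennes}, in:
{\em The Grothendieck Festschrift, Vol.\ II} (Birkh\"auser, Boston 1990),
p.\ 111--195

\bibitem[DSS]{DSS} C.L.\ Douglas, C.\ Schommer-Pries and N.\ Snyder,
{\em The balanced tensor product of module categories},
Kyoto J.\ Math.\ 59 (2019) 167--179 {\tt [1406.4204]}

\bibitem[EGNO]{EGNO} P.\ Etingof, S.\ Gelaki, D.\ Nikshych and V.\ Ostrik,
{\em Tensor Categories} (American Mathematical Society, Providence 2015)

\bibitem[ENO]{ENO} P.\ Etingof, D.\ Nikshych and V.\ Ostrik,
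{\em Fusion categories and homotopy theory},
Quantum Topology 1 (2010) 209--273 {\tt [0909.3140]}

\bibitem[FSS1]{FSS1} J.\ Fuchs, G.\ Schaumann and C.\ Schweigert,
{\em A trace for bimodule categories},
Appl.\ Categ.\ Structures 25 (2017) 227--268 {\tt [1412.6968]}

\bibitem[FSS2]{FSS2} J.\ Fuchs, G.\ Schaumann and C.\ Schweigert,
{\em Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$
theorem}, Trans.\ Amer.\ Math.\ Soc.\ 373 (2020) 1--40 {\tt [1612.04561]}

\bibitem[FSS3]{FSS3} J.\ Fuchs, G.\ Schaumann and C.\ Schweigert,
{\em Module Eilenberg-Watts calculus}, {\tt arXiv:2003.12514}

\bibitem[FSS4]{FSS4} J.\ Fuchs, G.\ Schaumann and C.\ Schweigert,
{\em A modular functor from state sums for finite tensor categories and their
bimodules}, {\tt arXiv:1911.06214}

\bibitem[Ko]{Ko} V.\ Koppen,
{\em Category-valued traces for bimodule categories: a representation-theoretic
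realization}, {\tt arXiv:1802.10035}

\bibitem[Sc]{Sc} G.\ Schaumann,
{\em Pivotal tricategories and a categorification of inner-product modules},
Algebr.\ Represent.\ Theory 18 (2015) 1407--1479 {\tt [1405.5667]}

\bibitem[Sh]{Sh} K.\ Shimizu, {\em On unimodular finite tensor categories},
Int.\ Math.\ Res.\ Notices (2017) 277--322 {\tt [1402.3482]}

\end{thebibliography}

\end{document}
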